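# The entanglement cost of the atom-field interaction with mixtures of coherent states: from Schrödinger cats to thermal light

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine how much entanglement an excited two-level atom creates with a mixed single-mode field in the $k$-quanta Jaynes–Cummings model with detuning and Stark shifts. For cat states and statistical mixtures of two opposite coherent states, the entanglement cost is found exactly for all $k$ and all times. For even $k$ it equals the field entropy minus the total entropy. For thermal and other phase-averaged fields we prove upper and lower bounds that match when the emission probability and the photon distribution vary slowly with photon number. The cost is then the mean binary entropy of the increase in the emission probability caused by adding $k$ photons. In the resonant one-photon model with a thermal field this gives $E_C\simeq\frac{\lambda t}{4\sqrt{\pi\bar n}}\ln\bar n$, together with the next term, and the distillable fraction of the cost tends to zero. In the two-photon model the cost stays positive at infinite temperature.

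## 1 Introduction

Entanglement is the resource behind quantum teleportation and much of quantum communication, and an atom in a cavity is one of its simplest sources. When the joint state is pure, either partial entropy measures it. Obada, Hessian and Abdel-Aty [1] went beyond pure states in the $k$-quanta model with Stark shifts. They compared a coherent state, a cat state and a statistical mixture of two coherent states, computing the field entropy numerically. For the mixture at $k=2$ they found that the atomic entropy peaks at half the revival time, where the field entropy has a minimum. This leaves open how entangled that state is. The field entropy of such mixtures was later treated analytically [2,3]. For a thermal field, lower bounds on the entanglement were obtained by projecting onto two-qubit subspaces [4,5], the logarithmic negativity was studied in [6], and bound entanglement was found for mixed atoms [7].

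The operational measures for mixed states are the entanglement cost $E_C$ and the distillable entanglement $E_D$. Adesso and Fang [8] recently proved that $E_C$ equals the entanglement of formation $E_F$ for every qubit–qudit state. The same holds for all states of rank two [9], and the qubit–qudit states with $E_D=E_C$ have been classified [10]. One must still minimize over all decompositions of the state. This can be done by semidefinite approximation in finite dimension [8], and analytically for special families, including rotationally symmetric states [11] and some states of rank two [12,13]. To our knowledge, neither the value of $E_F$ nor its leading behaviour at high temperature has been found for the thermal Jaynes–Cummings state, which has infinite rank.

Here we carry out the minimization for two classes of fields. For the cat states and the mixture of [1] we obtain exact formulas by adapting known rank-two methods. Our main result concerns fields diagonal in photon number. If $p_n$ is the photon distribution and $W_n$ is the probability of emission when $n$ photons are present, then

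$$E_C\simeq\sum_n p_n\,h\big(\max\{W_n-W_{n-k},0\}\big),$$

where $h$ is the binary entropy. Equation (23) gives this law with rigorous error bounds on both sides.

Section 2 describes the model and the initial states. Section 3 derives the entropies and the entanglement cost. Section 4 applies the formulas to the one- and two-photon processes and concludes.

## 2 The model

We use the Hamiltonian of [1], with $\hbar=1$ and $\lambda>0$:

$$\hat H=\omega\hat a^\dagger\hat a+\frac{\omega_0}{2}\hat\sigma_z+\hat a^\dagger\hat a\big(\beta_1|g\rangle\langle g|+\beta_2|e\rangle\langle e|\big)+\lambda\big(\hat a^{\dagger k}\hat\sigma_-+\hat a^k\hat\sigma_+\big).\tag{1}$$

Here $\beta_1,\beta_2$ are the Stark shifts and $\Delta=\omega_0-k\omega$ is the detuning. On the pair $|e,n\rangle,|g,n+k\rangle$ the Hamiltonian is a term linear in $n$ plus $H_n=\nu_n\sigma_z+\tau_n\sigma_x$, where

$$\nu_n=\tfrac12\big[\Delta+\beta_2n-\beta_1(n+k)\big],\qquad \tau_n=\lambda\sqrt{(n+k)!/n!},\qquad \mu_n=\sqrt{\nu_n^2+\tau_n^2}.\tag{2}$$

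The label $n$ is the value of $\hat a^\dagger\hat a-k|g\rangle\langle g|$. The linear term therefore generates a local unitary, and we drop it.

Let the atom start in $|e\rangle$ and the field in $\rho_0$. The state at time $t$ is $\rho=V\rho_0V^\dagger$, where $V$ is the isometry

$$V|n\rangle=A_n|e,n\rangle+B_n|g,n+k\rangle,\qquad A_n=\cos\mu_nt-i\frac{\nu_n}{\mu_n}\sin\mu_nt,\qquad B_n=-i\frac{\tau_n}{\mu_n}\sin\mu_nt.\tag{3}$$

The first class of initial fields is

$$\rho_0=w_0|\phi_0\rangle\langle\phi_0|+w_1|\phi_1\rangle\langle\phi_1|,\tag{4}$$

where the unit vector $\phi_0$ contains only even photon numbers and $\phi_1$ only odd ones. It includes

$$\rho_0\propto|\alpha\rangle\langle\alpha|+|{-\alpha}\rangle\langle-\alpha|+r\big(|\alpha\rangle\langle-\alpha|+|{-\alpha}\rangle\langle\alpha|\big),\qquad -1\le r\le1.\tag{5}$$

In this case $\phi_{0},\phi_1$ are the even and odd coherent states, and $w_{0,1}\propto(1\pm r)(1\pm e^{-2\bar n})$ with $\bar n=\alpha^2$, $\alpha>0$. The values $r=\pm1$ give the cats, $r=0$ gives the statistical mixture of [1], and intermediate values describe partly decohered cats.

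The second class is

$$\rho_0=\sum_np_n|n\rangle\langle n|.\tag{6}$$

It includes the uniform mixture of coherent states on a circle, for which $p_n$ is Poissonian. It also includes their Gaussian mixture, the thermal state, with $p_n=\bar n^n/(1+\bar n)^{n+1}$.

## 3 Entropy, subentropy and entanglement

Logarithms are natural, and $x^+=\max\{x,0\}$. We write $S$, $S_a$ and $S_f$ for the total, atomic and field entropies, and put

$$h(x)=-x\ln x-(1-x)\ln(1-x),\qquad \bar h(x)=h\big(\min\{x,\tfrac12\}\big),\qquad F(u)=h\Big(\frac{1-\sqrt u}{2}\Big).$$

The function $\bar h$ is concave, nondecreasing and subadditive on $[0,\infty)$. The function $F$ is the entropy of an atom whose Bloch vector has squared length $u$. It is concave and decreasing.

The quantity $E_F(\rho)$ is the infimum of the mean atomic entropy over pure-state decompositions of $\rho$. The rates of entanglement needed to prepare many copies of $\rho$, and recoverable from them, by local operations and classical communication satisfy $E_D\le E_C\le E_F$.

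Theorem 1 of [8] states that $E_C=E_F$ on $\mathbb C^2\otimes\mathbb C^d$ for every finite $d$. This extends to a field mode. The inequality $E_C\le E_F$ remains valid there [14]. Conversely, a local channel that replaces photon numbers above $L$ by the vacuum gives states $\rho_L\to\rho$, with $E_C(\rho)\ge E_C(\rho_L)=E_F(\rho_L)$. Also $E_F(\rho_L)\to E_F(\rho)$, since the continuity bound for $E_F$ involves only the smaller dimension [15]. Hence

$$E_C(\rho)=E_F(\rho).\tag{7}$$

Our formulas for $E_F$ do not depend on (7). Every member of a decomposition of $\rho$ has the form $Vx$, and the mean of $|x\rangle\langle x|$ is $\rho_0$.

**Two components, even $k$.** For the fields (4), write

$$\psi_j=V\phi_j=|e\rangle|e_j\rangle+|g\rangle|g_j\rangle,$$

and let $S_j$ be the atomic entropy of $\psi_j$. The total entropy is $S=h(w_0)$ at all times.

If $k$ is even, both field vectors $e_j,g_j$ have parity $j$. The field state is then a direct sum, so $S_f=h(w_0)+w_0S_0+w_1S_1$. A parity measurement on the field identifies $\psi_j$ without disturbing it, so $E_D\ge w_0S_0+w_1S_1$. The same number is an upper bound on $E_F$. This is the locally orthogonal situation of [16], and it gives

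$$E_D=E_C=w_0S_0+w_1S_1=S_f-S\qquad(k\text{ even}).\tag{8}$$

**Two components, odd $k$.** Now $e_0,g_1$ are even and $e_1,g_0$ are odd. Put

$$I_j=\|e_j\|^2-\|g_j\|^2,\qquad \xi_0=\langle g_1|e_0\rangle,\qquad \xi_1=\langle g_0|e_1\rangle.$$

The field state is again block diagonal in parity. Its nonzero eigenvalues are those of the Gram matrices

$$\begin{pmatrix}w_j(1+I_j)/2&\sqrt{w_0w_1}\,|\xi_j|\\ \sqrt{w_0w_1}\,|\xi_j|&w_{1-j}(1-I_{1-j})/2\end{pmatrix},\qquad j=0,1,\tag{9}$$

which gives $S_f$ (compare [2,3]).

Interchange the labels if necessary so that $|I_0|\ge|I_1|$, and assume $w_0w_1>0$. Set

$$m=\tfrac12(I_0+I_1),\qquad l=\tfrac12(I_0-I_1),\qquad X=|\xi_0|+|\xi_1|,\qquad z_0=w_0-w_1.$$

The vector $\sqrt{(1+z)/2}\,\psi_0+e^{i\varphi}\sqrt{(1-z)/2}\,\psi_1$ has inversion $m+lz$ and atomic coherence $\frac12\sqrt{1-z^2}\,(e^{-i\varphi}\xi_0+e^{i\varphi}\xi_1)$. Its entropy is therefore at least

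$$f(z)=F(u(z)),\qquad u(z)=(m+lz)^2+X^2(1-z^2).\tag{10}$$

Equality holds at a pair of phases $\varphi,\varphi+\pi$, and mixing this pair cancels the cross terms. Thus $E_F$ is the convex envelope of $f$ at $z_0$.

The shape of such functions was analysed by Berry [17] for qubit channels and in [13] for quantum discord. We include a short argument. If $X\le|l|$, then $u$ is convex and $f$ is concave. Otherwise $u=M-\Lambda(z-z_*)^2$, with

$$\Lambda=X^2-l^2,\qquad z_*=ml/\Lambda\ge0,\qquad M=X^2(1+m^2/\Lambda).$$

Differentiating, and using $F'(u)=-\frac12\sum_{i\ge0}u^i/(2i+1)$, we find

$$f''=4\Lambda|F''(u)|\,[q(u)-M],\qquad q=u+\frac{F'}{2F''},\qquad \frac1{q(u)}=\sum_{i\ge1}\frac{2u^{i-1}}{4i^2-1}.$$

So $q$ decreases from $3/2$ to $1$ on $[0,1]$. Hence $f$ is convex for $M\le1$ and concave for $M\ge3/2$.

For $1<M<3/2$, the bound $u\le1$ on $[-1,1]$ forces $z_*>1$. Then $u$ increases with $z$, so $f$ is first convex and then strictly concave, and either part may be empty. A supporting line cannot touch the interior of the concave part. Any chord of the envelope therefore ends at $z=1$. In all cases we obtain

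$$E_C=\min_{-1\le\zeta\le z_0}\frac{(1-z_0)f(\zeta)+(z_0-\zeta)f(1)}{1-\zeta}\qquad(k\text{ odd}).\tag{11}$$

This equals $f(z_0)$ in the convex case and $w_0S_0+w_1S_1$ in the concave case.

By Theorem 1 of [10], $E_D=E_C$ holds only if $\rho$ is a direct sum, on the field side, of pure entangled states and a separable state. If $\rho$ is entangled and $w_0\ne w_1$, the summands must be its eigenvectors $\psi_0,\psi_1$, and this requires $X=0$. For odd $k$, the mixture of [1] thus has $E_D<E_C$ whenever it is entangled and $X>0$.

**Arbitrary photon statistics.** Let $\rho_0$ now be any field state, with $p_n=\langle n|\rho_0|n\rangle$. Define

$$W_n=|B_n|^2=\sin^2\theta_n,\quad 0\le\theta_n\le\frac\pi2,\qquad D_n=W_n-W_{n-k},\tag{12}$$

with $p_n=\theta_n=W_n=0$ for $n<0$. We assume that there are numbers $\varepsilon_n\in(0,1]$ and a constant $K\ge1$ such that, for all $n\ge0$,

$$|\theta_n-\theta_{n-k}|\le K\varepsilon_n,\qquad |D_{n+k}-D_n|\le K\varepsilon_n^2,\qquad |\ln(\varepsilon_{n+k}/\varepsilon_n)|\le K\varepsilon_n.\tag{13}$$

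In particular $|D_n|\le K\varepsilon_n$. The errors will be measured by

$$\eta=\sum_{n\ge0}p_n\varepsilon_n^{4/3},\qquad J=\sum_{n\ge0}\big(\sqrt{p_n}-\sqrt{p_{n-k}}\big)^2.\tag{14}$$

In this section $C$ denotes constants that depend only on $K$.

We may take $A_n=\cos\theta_n$ and $B_n=\sin\theta_n$. To see this, apply a field unitary $|n\rangle\mapsto e^{if_n}|n\rangle$ with $f_{n+k}-f_n=\arg A_n-\arg B_n$. The remaining overall phase of $V|n\rangle$ can be absorbed in $\rho_0$ without changing $p_n$.

We first divide the photon numbers into overlapping cells. Put $\omega_n=\omega_{n-k}+\varepsilon_n^{2/3}$, with $\omega_n=0$ for $n<0$. For each residue class modulo $k$ and each integer $j\ge0$, define

$$\chi(n)=\cos\frac{\pi(\omega_n-j)}2$$

when $n$ is in that class and $|\omega_n-j|<1$, and $\chi(n)=0$ otherwise. The support of $\chi$ is a *cell*. Cells are finite, because the last condition in (13) prevents $\sum\varepsilon_n$ from converging on any class. As a function of $\omega_n$, the vector of all the $\chi$ is a unit vector moving with speed $\pi/2$. Therefore

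$$\sum_\chi\chi(n)^2=1,\qquad \sum_\chi[\chi(n)-\chi(n-k)]^2\le\frac{\pi^2}{4}\varepsilon_n^{4/3}\quad(n\ge k).\tag{15}$$

The sum of $\varepsilon_n^{2/3}$ over a cell is at most $3$. Summing (13) along the cell shows that any two of its points satisfy

$$\varepsilon_{n'}\le e^{3K}\varepsilon_n,\qquad |D_{n'}-D_n|\le C\varepsilon_n^{4/3}.\tag{16}$$

**The lower bound.** For a unit atomic vector $(a_e,a_g)$, consider the nonnegative quadratic form

$$Q(x)=\|x\|^2-\sum_{n\ge0}\big|a_e^*\cos\theta_n\,x_n+a_g^*\sin\theta_{n-k}\,x_{n-k}\big|^2.\tag{17}$$

For $\|x\|=1$, its minimum over $(a_e,a_g)$ is the smaller eigenvalue $\delta(x)$ of the atomic state of $Vx$. The entanglement of $Vx$ is $\bar h(\delta(x))$.

The key identity is $\cos^2\theta_n+\sin^2\theta_{n-k}=1-D_n$. By the Cauchy–Schwarz inequality, the $n$th term in (17) is at most $(1-D_n)(|a_ex_n|^2+|a_gx_{n-k}|^2)$. Hence

$$Q(x)\ge\sum_n|x_n|^2\big(|a_e|^2D_n+|a_g|^2D_{n+k}\big)\ge\sum_n|x_n|^2\big(D_n-K\varepsilon_n^2\big).\tag{18}$$

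To replace $D_n$ by $D_n^+$ we use the IMS localization formula of Schrödinger operator theory [18]. Expanding (17) gives

$$\sum_\chi Q(\chi x)-Q(x)=\mathrm{Re}\sum_{n\ge k}a_e^*a_g\cos\theta_n\sin\theta_{n-k}\,x_nx_{n-k}^*\sum_\chi[\chi(n)-\chi(n-k)]^2.$$

By (13) and (15), this is at most $C\sum_n|x_n|^2\varepsilon_n^{4/3}$.

If $D_n\ge0$ throughout a cell, we apply (18) to $\chi x$. Otherwise (16) gives $D_n^+\le C\varepsilon_n^{4/3}$ throughout the cell, and we use $Q(\chi x)\ge0$. In both cases

$$Q(\chi x)\ge\sum_n\chi(n)^2|x_n|^2\big(D_n^+-C\varepsilon_n^{4/3}\big).$$

Summing over cells and minimizing over $(a_e,a_g)$ gives, for unit $x$,

$$\sum_n|x_n|^2D_n^+\le\delta(x)+C\sum_n|x_n|^2\varepsilon_n^{4/3}.$$

The three properties of $\bar h$ now imply

$$\sum_n|x_n|^2\,\bar h(D_n^+)\le\bar h(\delta(x))+\bar h\Big(C\sum_n|x_n|^2\varepsilon_n^{4/3}\Big).$$

In any decomposition, the mean of $|x_n|^2$ is $p_n$. Averaging, and using concavity once more, we obtain

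$$E_F\ge\sum_np_n\bar h(D_n^+)-\bar h(C\eta).\tag{19}$$

**The upper bound.** Let $\rho_0$ have the diagonal form (6). We construct a decomposition into Gaussian wave packets that attains (19) up to small errors.

Fix a cell, and put

$$P_n=p_n\chi(n)^2,\qquad w=\sum_nP_n,\qquad J_\chi=\sum_n\big(\sqrt{P_n}-\sqrt{P_{n-k}}\big)^2.$$

Cells with $w=0$ are omitted. Let $\varepsilon$ be the least $\varepsilon_n$ in the cell, and choose

$$4\kappa=\max_{\rm cell}|D_n|+\varepsilon^{4/3}.$$

Then $0<\kappa\le\min\{\frac12,C\varepsilon\}$. For real $y$ define the unnormalized vectors

$$x_n(y)=\sqrt{P_n}\,(2\pi\kappa)^{-1/4}\exp\Big[-\frac{(y-\theta_n)^2}{4\kappa}\Big].\tag{20}$$

Integrated over $y$ and averaged over $\varphi$, the projectors onto the vectors $e^{in\varphi}x_n(y)$ give exactly $\sum_nP_n|n\rangle\langle n|$. The phase $\varphi$ acts on $Vx$ as a local unitary, so it does not affect the entanglement. This use of symmetry follows [19].

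Evaluate $Q$ on $x(y)$ with $(a_e,a_g)=(\cos y,\sin y)$, and call its integral over $y$ $L$. By Jensen's inequality, the cell contributes at most $w\,\bar h(L/w)$ to $E_F$.

Write $d_n=\theta_n-\theta_{n-k}$ and $\Sigma_n=\theta_n+\theta_{n-k}$. The Gaussian integrals give $2L=w-e^{-2\kappa}Y$, where

$$Y=\sum_nP_n\cos^22\theta_n+\sum_n\sqrt{P_nP_{n-k}}\;\Gamma_n\,e^{-d_n^2/8\kappa},\qquad \Gamma_n=2\cos\theta_n\sin\theta_{n-k}\sin\Sigma_n\ge0.$$

We need the trigonometric identities

$$D_n=\sin\Sigma_n\sin d_n,\qquad \Gamma_n=\sin^2\Sigma_n-D_n,\qquad \sin^2\Sigma_n=\sin2\theta_n\sin2\theta_{n-k}+\sin^2d_n.$$

Since $|d_n|\le\pi/2$, we have $(d_n/\sin d_n)^2\le1+Cd_n^2$, and so $\Gamma_nd_n^2\le D_n^2+C|D_n|d_n^2$. In the cell $|D_n|\le4\kappa$, which gives $\Gamma_nd_n^2/8\kappa\le2\kappa+C\varepsilon^2$. Using $e^{-x}\ge1-x$, we get

$$\Gamma_ne^{-d_n^2/8\kappa}\ge\sin2\theta_n\sin2\theta_{n-k}-D_n-2\kappa-C\varepsilon^2.$$

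It follows that

$$w-Y\le\frac12\sum_n\Big(\sqrt{P_n}\sin2\theta_n-\sqrt{P_{n-k}}\sin2\theta_{n-k}\Big)^2+\sum_n\sqrt{P_nP_{n-k}}\,(D_n+2\kappa)+C\varepsilon^2w.\tag{21}$$

The first term is at most $J_\chi+C\varepsilon^2w$, by (13). For the second term, note that $\sum_n\sqrt{P_nP_{n-k}}=w-J_\chi/2$ and that $D_n+4\kappa\ge0$ in the cell. The second term is therefore at most

$$w\max_{\rm cell}(D_n+4\kappa)-2\kappa w+\kappa J_\chi.$$

Let $D_\chi$ be the least value of $D_n^+$ in the cell. Since $|D|+D=2D^+$, the choice of $\kappa$ and (16) give

$$\max_{\rm cell}(D_n+4\kappa)\le2D_\chi+C\varepsilon^{4/3}.$$

Finally, $L\ge0$ implies

$$2L\le2Le^{2\kappa}=(e^{2\kappa}-1)w+(w-Y)\le2\kappa w+C\varepsilon^2w+(w-Y).$$

The terms $\pm2\kappa w$ cancel, and we are left with

$$L\le wD_\chi+C\sum_nP_n\varepsilon_n^{4/3}+J_\chi.\tag{22}$$

We now sum $w\,\bar h(L/w)$ over the cells, using subadditivity and concavity of $\bar h$. The main terms satisfy $\sum_\chi w\,\bar h(D_\chi)\le\sum_np_n\bar h(D_n^+)$. For the remainders, (15) gives

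$$\sum_\chi J_\chi=J+\sum_{n\ge k}\sqrt{p_np_{n-k}}\sum_\chi[\chi(n)-\chi(n-k)]^2\le J+C\eta.$$

Together with (7) and (19), this proves our main result.

**Theorem.** *Assume (13). For every field state of the form (6),*

$$\boxed{\;-\bar h(C\eta)\;\le\;E_C-\sum_np_n\,\bar h\big((W_n-W_{n-k})^+\big)\;\le\;\bar h(C\eta+J),\;}\tag{23}$$

*where $C$ depends only on $K$. The lower bound holds for every field state with photon distribution $p_n$.*

If $D_n$ is of order $\varepsilon$, the sum is of order $\varepsilon\ln(1/\varepsilon)$, whereas $\bar h(C\eta)$ is of order $\varepsilon^{4/3}\ln(1/\varepsilon)$.

The formula agrees with the exact result of Manne and Caves [11] for a spin $\frac12$ coupled to a spin $j$. The invariant state of total spin $j-\frac12$ has $W_n=(n+1)/(2j+1)$ and $E_F=h(1/(2j+1))$. For total spin $j+\frac12$, $W_n$ decreases and the state is separable.

**Distillation from a thermal field.** The partial transpose of $\rho$ splits into $2\times2$ blocks on the pairs $|g,n\rangle,|e,n+k\rangle$ and nonnegative $1\times1$ blocks [6]. The off-diagonal entry of the $n$th block is $p_n\cos\theta_n\sin\theta_n$. For thermal $p_n$, the geometric mean of its diagonal entries is $p_n\cos\theta_{n+k}\sin\theta_{n-k}$. A negative eigenvalue cannot exceed the difference of these numbers in modulus, and by (13) that difference is at most $Cp_n\varepsilon_n$. The logarithmic negativity bounds $E_D$ [20], so

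$$E_D\le C\sum_np_n\varepsilon_n.\tag{24}$$

## 4 Results and conclusion

**Cat states and their mixture in the two-photon process.** We begin with the case plotted in [1], namely $k=2$ and the fields (5). Put

$$\beta=\tfrac12(\beta_2-\beta_1),\qquad \Omega=\sqrt{\lambda^2+\beta^2},\qquad s=\lambda/\Omega,\qquad c=\beta/\Omega,\qquad T=2\Omega t.$$

Implied constants for $k=2$ may depend on $\beta_j/\lambda$ and $\Delta/\lambda$. We use the usual linearization of the two-photon Rabi frequency [21] and keep track of its error.

From (2), $\mu_n=\Omega n+\mu_*+O(\lambda/(n+1))$ for a constant $\mu_*$. With $\varphi_n=(\Omega n+\mu_*)t$, it follows that

$$A_n=\cos\varphi_n-ic\sin\varphi_n,\qquad B_n=-is\sin\varphi_n,$$

up to errors $O((1+\lambda t)/(n+1))$.

Let $x_n$ be the amplitudes of a coherent, even or odd coherent state with $\bar n\ge1$. Then $x_n^2$ is at most three times the Poisson weight, and $x_{n+2}=x_n\bar n/\sqrt{(n+1)(n+2)}$. Hence

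$$\sum_n\frac{x_n^2}{n+1}=O(1/\bar n),\qquad \sum_n|x_nx_{n+2}-x_n^2|=O(\bar n^{-1/2}).$$

Define $G=\sum_nx_n^2e^{2i\varphi_n}$, $Z=e^{iT}(1-G)$ and $\varsigma=\bar n^{-1/2}+\lambda t/\bar n$, and assume $\varsigma\le\frac12$. Up to $O(\varsigma)$, the atomic state has

$$\rho_{gg}=\frac{s^2}{2}(1-\mathrm{Re}\,G),\qquad \rho_{eg}=\frac s2\,(c\,\mathrm{Re}\,Z-i\,\mathrm{Im}\,Z).$$

To the same accuracy,

$$4\det\rho_a=s^2(1-|G|^2)-s^4\big[(1-\mathrm{Re}\,G)^2-(\mathrm{Re}\,Z)^2\big].$$

The bracket equals $\sin^2T+O(|G\sin T|)$.

For either cat, the Poisson sum gives $|G|=e^{-\bar n(1-|\cos T|)}+O(e^{-\bar n})$. Thus $|G\sin T|=O(\bar n^{-1/2})$ and $|G|^2=e^{-\bar n\sin^2T}+O(1/\bar n)$. The entropy is $F(1-4\det\rho_a)$, and $|F(u)-F(u')|\le F(1-|u-u'|)$ by concavity. Equation (8) therefore gives, for every $r\in[-1,1]$,

$$E_D=E_C=F\Big(1-s^2\big[1-s^2\sin^22\Omega t-e^{-\bar n\sin^22\Omega t}\big]^+\Big)+O\Big(\varsigma\ln\frac1\varsigma\Big).\tag{25}$$

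The atomic state depends only on the elements $(\rho_0)_{nn}$ and $(\rho_0)_{n+2,n}$. These are the same for the mixture and for a single coherent state, for which $|G|^2=e^{-4\bar n\sin^2\Omega t}$. So $S_a$ for the mixture is given by (25) with this exponential in place of $e^{-\bar n\sin^22\Omega t}$.

This resolves the conflict between the two entropies found in [1]. At half the revival time, $t=\pi/2\Omega$, the atomic entropy of the mixture approaches its maximum $h((1-|c|)/2)$ as $\bar n\to\infty$, while **the entanglement tends to zero**. It is the field entropy, less the constant $S$, that measures the entanglement. To leading order, the mixture is as entangled as the pure cat.

The Stark parameter $R$ of [1] corresponds to $\beta_1=\lambda R$ and $\beta_2=\lambda/R$. For large $\bar n$, the peak value and the period of (25) are

$$E_{\max}=h\Big(\frac{R^2}{1+R^2}\Big),\qquad \frac{\pi}{2\Omega}=\frac{\pi R}{\lambda(1+R^2)}.\tag{26}$$

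Both decrease as $R$ moves away from unity. This proves, in quantitative form, the trends seen numerically in [1].

**A thermal field in the one-photon process.** Take $k=1$ and $\Delta=\beta_1=\beta_2=0$. Let $\lambda t\ge1$ and $\gamma=\lambda t/\sqrt{\bar n}\le\frac12$. Then $W_n=\mathcal W(n+1)$, where $\mathcal W(x)=\sin^2(\lambda t\sqrt x)$ satisfies $|\mathcal W''(x)|\le\lambda^2t^2/x$. Conditions (13) hold with

$$\varepsilon_n=\min\{1,\lambda t/\sqrt{n+1}\},\qquad K=2.$$

For the thermal distribution, $\eta=O(\gamma^{4/3})$ and $J\le2/\bar n\le2\gamma^2$.

We convert the sum in (23) into an integral. For $n<x<n+1$ we have $|\bar h(D_n^+)-\bar h(\mathcal W'(x)^+)|\le\bar h(2\varepsilon_n^2)$, which contributes at most $\bar h(2\eta)$ in total. Replacing $p_n$ by the density $e^{-x/\bar n}/\bar n$ costs $O(1/\bar n)$. With $x=\bar nv^2$ and $N=2\lambda t\sqrt{\bar n}\ge2/\gamma$, this leaves

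$$E_C=\int_0^\infty2v\,e^{-v^2}\,\bar h\Big(\frac{\gamma\sin^+Nv}{2v}\Big)dv+O\Big(\gamma^{4/3}\ln\frac1\gamma\Big),$$

where $\sin^+$ is the positive part of the sine.

For all $z\ge0$ we have $\bar h(z)=z\ln(e/z)+O(z^{3/2})$. Up to $O(\gamma^{3/2})$, the integral is therefore

$$\gamma\int_0^\infty e^{-v^2}\sin^+(Nv)\Big[\ln\frac{2ev}{\gamma}-\ln\sin^+(Nv)\Big]dv.$$

The means of $\sin^+$ and $\sin^+\ln\sin^+$ over a period are $1/\pi$ and $(\ln2-1)/\pi$. Replacing these two functions by their means costs $O(\gamma^2\ln(1/\gamma))$. This follows by integrating by parts on $v>1/N$ and estimating the rest directly. What remains is $\frac\gamma\pi\int_0^\infty e^{-v^2}[\ln(v/\gamma)+2]\,dv$. Hence, uniformly in the stated range,

$$\boxed{\;E_C=\frac{\lambda t}{2\sqrt{\pi\bar n}}\Big[\ln\frac{\sqrt{\bar n}}{2\lambda t}+2-\frac{\gamma_E}{2}\Big]+O\Big(\gamma^{4/3}\ln\frac1\gamma\Big),\;}\tag{27}$$

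where $\gamma_E$ is Euler's constant.

The entanglement whose presence was shown in [4] thus decays as $\bar n^{-1/2}\ln\bar n$ at fixed time. On the other hand, (24) gives $E_D=O(\gamma)$, so

$$\frac{E_D}{E_C}=O\Big(\frac1{\ln(1/\gamma)}\Big)\qquad(\gamma\to0).\tag{28}$$

At high temperature, almost none of the entanglement needed to prepare the state can be recovered from it.

**Phase-averaged fields in the two-photon process.** Return to $k=2$ with arbitrary detuning and Stark shifts, and let $\lambda t$ be small. Conditions (13) hold with $\varepsilon_n=\lambda t$ and with $K$ independent of $t$.

The first condition follows from $\|e^{-itH_n}-e^{-itH_{n-2}}\|\le t\|H_n-H_{n-2}\|=O(\lambda t)$. For the second, regard $W=(\tau/\mu)^2\sin^2\mu t$ as a function of real $n\ge0$. Both $\tau^2$ and $\mu^2$ are positive quadratic polynomials. The $i$th derivatives of $\mu/\lambda$ and $(\tau/\mu)^2$ are therefore $O((n+1)^{1-i})$ and $O((n+1)^{-i})$, respectively. With $|\sin\mu t|\le\mu t$, this gives $W''=O(\lambda^2t^2)$. The end points $n=0,1$ satisfy both conditions because $W_n=O(\lambda^2t^2)$ for $n\le3$. The third condition is trivial.

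Let $p_n$ be thermal or Poissonian, and let $\bar n\to\infty$. Then $\sum_n|p_n-p_{n-1}|\to0$, so $J\to0$. For large $n$,

$$D_n=s^2\sin T\,\sin(2\varphi_n-T)+o(1),$$

and the phase $2\varphi_n$ advances by $T$ per photon.

Group the photon numbers into blocks of length $\lfloor2\pi/T\rfloor$, on which $p_n$ becomes constant in the limit. Each block average of $\bar h(D_n^+)$ is a Riemann sum for the average over the phase, with error $O(T\bar h(T))+o(1)$. We evaluate the phase average with the two means given above and use $s^2\sin T=2s\lambda t+O(\lambda^3t^3)$. The result is

$$\limsup_{\bar n\to\infty}\Big|E_C-\frac{2s\lambda t}{\pi}\big[2-\ln(4s\lambda t)\big]\Big|=O\Big((\lambda t)^{4/3}\ln\frac1{\lambda t}\Big).\tag{29}$$

For small $t>0$, the two-photon entanglement therefore **survives at infinite temperature**. The Stark shifts enter only through $s$, which equals $2R/(1+R^2)$ in the parametrization of [1].

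To conclude, we have replaced the partial entropies of [1] by the entanglement cost itself. For cat states and their mixtures, (8) and (11) are exact for all parameters and times. For number-diagonal fields, (23) shows that entanglement arises from the photon numbers at which the emission probability is increasing. It yields the high-temperature laws (27) and (29) and the irreversibility (28).

The bounds in (23) meet only when the emission probability and the photon distribution vary slowly. They do not determine the thermal cost for $\lambda t\gtrsim\sqrt{\bar n}$ when $k=1$, or for $\lambda t\gtrsim1$ when $k=2$. These regimes remain open, as does the exact value of $E_D$ in the irreversible cases.
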